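# A short proof of the Ejder–Kara–Ozman maximality criterion for $1/(x-1)^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ejder, Kara and Ozman determined when an arboreal Galois group of $f(x)=1/(x-1)^2$ equals the arithmetic iterated monodromy group. Their proof uses the discriminants of all iterates, an explicit model of the geometric monodromy group, and a Magma computation. We give a short, self-contained proof from finite Galois theory and unique factorization. The key observation is that every nontrivial automorphism of the generic tower negates a unit. A separate section gives the correct criterion over the base fields for which the original statement needs amending.

## 1. Introduction

Let $f(x)=1/(x-1)^2$, let $k$ be a field of characteristic $0$, and let $a\in k$. The sets $f^{-n}(a)$, $n\ge0$, form the levels of a rooted tree. Put
$$K_{n,a}=k(f^{-n}(a)),\qquad G_{n,a}=\operatorname{Gal}(K_{n,a}/k).$$
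For an indeterminate $t$, put
$$K_n=\mathbb Q(f^{-n}(t)),\qquad G_n=\operatorname{Gal}(K_n/\mathbb Q(t)),\qquad G_n^k=\operatorname{Gal}(kK_n/k(t)).$$
Write $G_a$, $G$, $G^k$ for the inverse limits. Thus $G_a$ is the arboreal Galois group, and $G$ and $G^k$ are the arithmetic iterated monodromy groups over $\mathbb Q$ and over $k$. For $a\ne0,1$, specialization identifies the trees of $t$ and $a$, and gives $G_a\subseteq G^k\subseteq G$ (see §2.3).

**Theorem A** (Ejder–Kara–Ozman [EKO, Theorem 1.1], for number fields). *The following are equivalent:*

*(i) $[k(\sqrt a,\sqrt{a-1},\zeta_8):k]=16$;*

*(ii) $G_a=G$;*

*(iii) $G_{5,a}=G_5$.*

*Moreover, if $[k(\zeta_8):k]=4$, then $G^k=G$.*

**The base field.** In [EKO] the arithmetic group is defined as $G^k$, and the proof tacitly uses $[k(\zeta_8):k]=4$ (see Theorem 6.3 there). With that definition the hypothesis is necessary. If it fails for a number field $k$, then (i) never holds, while Hilbert's irreducibility theorem gives infinitely many $a$ with $G_{5,a}=G_5^k$.

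So Theorem A contains the equivalence of [EKO] over every number field for which it is true. It also gives the implications (i) $\Rightarrow G_a=G^k\Rightarrow G_{5,a}=G_5^k$ over every $k$. The following criterion covers the remaining fields as well.

**Theorem B.** *Let $\ell=k(\mu_{2^\infty})$. Then $G_a=G^k$ if and only if $[\ell(\sqrt a,\sqrt{a-1}):\ell]=4$.*

### Previous work

To my knowledge, the only proof of Theorem A in the literature is that of [EKO]. It follows the Frattini subgroup strategy used for $x^2-1$ in [ABCCF]. Besides a construction of roots of unity, it has three main ingredients:

- recursive generators and a semirigidity theorem for the geometric group (§3 there);
- a computation of the discriminants of all iterates, through their leading coefficients, resultants and values at critical points, followed by a ramification argument (§5 and Theorem 6.3);
- a Magma computation of a normalizer at level $5$, together with explicit automorphisms at that level (Theorem 6.4).

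Benedetto, Ghioca, Juul and Tucker [BGJT] showed that, for every postcritically finite quadratic map over a number field, maximality is decided at some finite level. Ejder [E] proved that the constant field of the tower of $f$ is $k(\mu_{2^\infty})$. One could assemble proofs of Theorems A and B from these works. Such proofs would rest on étale fundamental groups and on a detailed analysis of the geometric group. The recent treatment of $2/(x-1)^2$ in [EGKNU] again uses discriminants of iterates and Magma.

### What is new

Section 2 is a complete proof of Theorem A that uses none of the three ingredients above. The new step is Lemma 3, which finds all quadratic subextensions of the tower by expanding one product. Both directions of the theorem then follow together, at every level $n\ge5$. No ramification theory or fundamental group is needed, and we never compute a monodromy group.

I keep two ideas from earlier work: the reduction to subgroups of index $2$ [ABCCF], and the identity producing roots of unity [EKO, §4], which is reproved in Lemma 2. Beyond finite Galois theory, the proof uses only these textbook facts:

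- A unique factorization domain is integrally closed.
- A homomorphism into an algebraically closed field extends along any integral ring extension.
- A proper subgroup of a finite $2$-group lies in a subgroup of index $2$.

Section 3 is not needed for Theorem A. It proves Theorem B by a direct induction in Kummer theory.

## 2. Proof of Theorem A

If $a\in\{0,1\}$, then (i) fails. So do (ii) and (iii), because $f^{-5}(a)$ has fewer than $32$ points and the trees of $a$ and $t$ differ. From now on $a\ne0,1$.

### 2.1. Units

A point $v\ne0,1,\infty$ has two distinct preimages $v_\pm=1\pm1/\sqrt v$, its *children*, and these are again different from $0,1,\infty$. Writing $u_v=v-1$, we have
$$u_{v_\pm}^{\,2}=\frac1v,\qquad u_{v_-}=-u_{v_+},\qquad u_v=v\,v_+v_-. \tag{1}$$
Since $K_n$ is obtained by successively adjoining square roots, $G_n$ is a $2$-group.

Let
$$R=\mathbb Z\Big[t,\frac1{2t(t-1)}\Big].$$
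This is a unique factorization domain whose unit group is generated by $-1,\,2,\,t,\,t-1$. Let $B_n\subseteq K_n$ be the $R$-algebra generated by the vertices of level at most $n$ in the tree of $t$. It is stable under $G_n$.

**Lemma 1.** *For every vertex $v$ of level at most $n$, both $v$ and $u_v$ are units of $B_n$. The ring $B_n$ is integral over $R$, and hence $B_n\cap\mathbb Q(t)=R$.*

*Proof.* This holds for $B_0=R$. Assume it for $n$, and let $v$ have level $n$. By (1), the elements $u_{v_\pm}$ are square roots of the unit $1/v$ of $B_n$. So they are integral over $B_n$ and are units of $B_{n+1}$. Since $v_+v_-=u_v/v$ is a unit, so are $v_+$ and $v_-$. ∎

**Lemma 2.** *The ring $B_{2j+1}$ contains a $2^j$-th root of $-1$. The ring $B_5$ contains square roots of $-1$, $2$, $t$ and $t-1$.*

*Proof.* Let $U_n\subseteq B_n^\times$ be the group generated by the $u_v$ with $v$ of level at most $n$. By (1), such a vertex $v$ is a square in $U_{n+1}$, and therefore $u_v=v\,v_+v_-$ is a square in $U_{n+2}$. In particular, $t$ and $t-1$ are squares in $U_2$.

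It also follows that every element of $U_n$ is a square in $U_{n+2}$. Since $-1=u_{t_+}/u_{t_-}$ lies in $U_1$, it has a $2^j$-th root in $U_{2j+1}$. Thus $B_5$ contains $\zeta_8$, and with it the square roots $\zeta_8^2$ and $\zeta_8+\zeta_8^{-1}$ of $-1$ and $2$. ∎

### 2.2. There are no other square roots

**Lemma 3.** *Every quadratic extension of $\mathbb Q(t)$ inside $K_n$ is generated by the square root of a unit of $R$.*

*Proof.* Write the extension as $\mathbb Q(t)(\delta)$, where $d=\delta^2$ is a squarefree element of $R$. For $g\in G_n$, put $\chi(g)=g(\delta)/\delta=\pm1$.

Let $V$ be the set of vertices of levels $1,\dots,n$. If $g\ne1$, choose a vertex $v$ of least level moved by $g$. Then $g$ fixes the parent of $v$, so it sends $v$ to its sibling, and $g(u_v)=-u_v$. Hence
$$\prod_{v\in V}\Big(1+\frac{g(u_v)}{u_v}\Big)=\begin{cases}2^{|V|}&\text{if }g=1,\\[2pt]0&\text{if }g\neq1.\end{cases}$$
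Multiply by $\chi(g)$, sum over $g$, and expand the product. With $u_S=\prod_{v\in S}u_v$, this gives
$$2^{|V|}=\sum_{S\subseteq V}\frac{r_S}{u_S},\qquad\text{where}\quad r_S=\sum_{g\in G_n}\chi(g)\,g(u_S)\in B_n. \tag{2}$$

Each $h\in G_n$ multiplies both $r_S$ and $\delta$ by $\chi(h)$. So $r_S=c_S\delta$ with $c_S\in\mathbb Q(t)$. Then
$$c_S^2\,d=r_S^2\in B_n\cap\mathbb Q(t)=R,$$
and since $d$ is squarefree, $c_S\in R$. Now (2) and Lemma 1 give
$$\frac1\delta=2^{-|V|}\sum_{S\subseteq V}\frac{c_S}{u_S}\in B_n.$$
Therefore $1/d\in B_n\cap\mathbb Q(t)=R$. ∎

(The product above is an explicit instance of the Chase–Harrison–Rosenberg criterion for a Galois extension of rings [CHR]. We use nothing from that theory.)

### 2.3. Specialization

The inclusion $G_{n,a}\subseteq G_n$ is standard, and is needed even to state the theorem. For completeness we recall the classical argument.

The $k$-algebra $kB_n$ generated by $B_n$ is integral over the integrally closed ring $kR=k[t,1/(t(t-1))]$. So $t\mapsto a$ extends to a $k$-algebra homomorphism $\varphi:\bigcup_n kB_n\to\bar k$. By (1), $\varphi$ takes the two children of $v$ to the two children of $\varphi(v)$. It therefore identifies the trees of $t$ and $a$.

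Take indeterminates $X$ and $Y_v$, where $v$ runs over the vertices of level at most $n$. The polynomial
$$\prod_{g\in G_n^k}\Big(X-\sum_v g(v)Y_v\Big)$$
has coefficients in $kB_n\cap k(t)=kR$, so its image under $\varphi$ has coefficients in $k$. Each $\sigma\in G_{n,a}$ thus permutes the linear factors of the image. Looking at the factor indexed by the identity, we find $g\in G_n^k$ with
$$\sigma\circ\varphi=\varphi\circ g \tag{3}$$
on the vertices, and hence on $kB_n$. So $\sigma$ and $g$ are the same automorphism of the tree, and $G_{n,a}\subseteq G_n^k$. Restriction to $K_n$ gives $G_n^k\subseteq G_n$.

### 2.4. Conclusion

Fix $n\ge5$. Let $D$ be the set of the $15$ products of nonempty subsets of $\{-1,2,t,t-1\}$. None of them is a square in $\mathbb Q(t)$. By Lemmas 2 and 3, the subgroups of index $2$ in $G_n$ are exactly the stabilizers of the elements $\sqrt d\in B_n$, for $d\in D$. Since $G_n$ is a $2$-group,
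$$\begin{aligned}
G_{n,a}\ne G_n&\iff G_{n,a}\text{ fixes }\sqrt d\text{ for some }d\in D\\
&\iff d(a)\text{ is a square in }k\text{ for some }d\in D\\
&\iff [k(\sqrt{-1},\sqrt2,\sqrt a,\sqrt{a-1}):k]<16.
\end{aligned}$$
The second equivalence follows from (3), because $\varphi(\sqrt d)$ is a nonzero square root of $d(a)$.

As $k(\sqrt{-1},\sqrt2)=k(\zeta_8)$, condition (i) is equivalent to $G_{n,a}=G_n$ for each single $n\ge5$. Hence (i), (ii) and (iii) are equivalent.

Finally, suppose $[k(\zeta_8):k]=4$. For a new indeterminate $t'$, the field $k(t')$ and the point $t'$ satisfy (i). So $|G_n^k|=|G_n|$ for all $n$, and $G^k=G$. This proves Theorem A. ∎

## 3. Supplement: proof of Theorem B

Call nonzero elements of a field *independent* if they are linearly independent modulo squares. Suppose that $F\supseteq\mu_{2^\infty}$, that $x_1,\dots,x_r\in F$ are independent, and that $m$ is a power of $2$. Then
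$$\pm\textstyle\prod x_i^{e_i}\in F^{\times m}\quad\Longrightarrow\quad m\mid e_i\text{ for all }i. \tag{4}$$
Indeed, $-1$ is an $m$-th power, so for $m>1$ all $e_i$ are even; now take a square root and use induction on $m$. Kummer theory therefore identifies the subextensions of $F(x_1^{1/m},\dots,x_r^{1/m})/F$ with the subgroups of $(\mathbb Z/m)^r$.

Below, $E^{\rm ab}$ denotes the largest abelian subextension of $E/F$.

**Lemma 4.** *Let $E_+$ and $E_-$ be finite Galois extensions of $F$ whose intersection is cyclic over $F$. Then $(E_+E_-)^{\rm ab}=E_+^{\rm ab}E_-^{\rm ab}$.*

*Proof.* Let $H=\operatorname{Gal}(E_+E_-/F)$, let $N_\pm$ be the subgroup fixing $E_\pm$, and let $M_\pm=[H,N_\pm]\subseteq N_\pm$. The product $N_+N_-$ is direct. Modulo $M_+M_-$ it is central in $H$ with cyclic quotient, so $H/M_+M_-$ is abelian. Hence $[H,H]=M_+\times M_-$. The subgroup fixing $E_+^{\rm ab}E_-^{\rm ab}$ is then
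$$(N_+\times M_-)\cap(M_+\times N_-)=[H,H].\qquad∎$$

**Proposition 5.** *Let $\ell$ be any field of characteristic $0$ containing $\mu_{2^\infty}$, and let $a$ and $a-1$ be independent in $\ell$. Put $p=2^{\lceil n/2\rceil}$ and $q=2^{\lfloor n/2\rfloor}$. Then:*

*(a) the largest abelian subextension of $\ell(f^{-n}(a))/\ell$ is $\ell(a^{1/p},(a-1)^{1/q})$;*

*(b) $[\ell(f^{-n}(a)):\ell]=2^{e_n}$, where $e_0=0$ and $e_{n+1}=2e_n+1-\lfloor n/2\rfloor$.*

*Proof.* The case $n=0$ is trivial. Assume both statements at level $n$ for all pairs $(\ell,a)$. Put $s=1/\sqrt a$ and $F=\ell(s)$, so that $a_\pm=1\pm s$.

*Step 1: $s,a_+,a_-$ are independent in $F$.* Their norms to $\ell$ are $-1/a$, $(a-1)/a$ and $(a-1)/a$. So the only nonempty product of them that could be a square is $a_+a_-=(a-1)s^2$. But $a-1$ is not a square in $F$.

*Step 2: the degree.* Since $a_\pm-1=\pm s$, the induction hypothesis applies to $(F,a_\pm)$. The fields $E_\pm=F(f^{-n}(a_\pm))$ have degree $2^{e_n}$ over $F$, and
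$$E_\pm^{\rm ab}=F(a_\pm^{1/p},s^{1/q}).$$
By Step 1 and Kummer theory,
$$(E_+\cap E_-)^{\rm ab}=E_+^{\rm ab}\cap E_-^{\rm ab}=F(s^{1/q}),$$
which is cyclic of degree $q$. A finite $2$-group with cyclic abelianization is cyclic, so $E_+\cap E_-=F(s^{1/q})$. Hence $\ell(f^{-(n+1)}(a))=E_+E_-$ has degree $2\cdot2^{2e_n}/q$ over $\ell$. This is (b) at level $n+1$.

*Step 3: the abelian part.* Let $A$ be the largest subfield of $E_+E_-$ that is abelian over $\ell$. By Lemma 4,
$$F\subseteq A\subseteq F(s^{1/q},a_+^{1/p},a_-^{1/p}).$$
So $A$ is generated over $F$ by elements $y$ with $y^p=s^{ip/q}a_+^ja_-^{j'}$.

Choose $\tau\in\operatorname{Gal}(A/\ell)$ with $\tau(s)=-s$. It fixes $\mu_p$ and commutes with $\operatorname{Gal}(A/F)$, so $\tau(y)/y\in F$. The $p$-th power of this quotient is $\pm(a_-/a_+)^{j-j'}$, and (4) gives $j\equiv j'\pmod p$. Therefore
$$A\subseteq F\big(s^{1/q},(a_+a_-)^{1/p}\big)=\ell\big(a^{1/(2q)},(a-1)^{1/p}\big),$$
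where the equality uses $p\mid 2q$. This field lies in $E_+E_-$ and is abelian over $\ell$, so it equals $A$. Passing from $n$ to $n+1$ replaces $(p,q)$ by $(2q,p)$, so this is (a) at level $n+1$. ∎

*Proof of Theorem B.* As before, both conditions fail for $a\in\{0,1\}$, so let $a\ne0,1$.

By Lemma 2, $\ell\subseteq\bigcup_n kB_n$. Composing $\varphi$ with an element of $\operatorname{Gal}(\bar k/k)$ does not change the subgroup $G_a$, so we may assume that $\varphi$ is the identity on $\ell$. Then $\ell\subseteq\bigcup_nK_{n,a}$, and by (3) the inclusion $G_a\subseteq G^k$ is compatible with restriction to $\ell$. Both groups surject onto $\operatorname{Gal}(\ell/k)$, and the kernels are the corresponding groups over $\ell$. We may therefore assume $k=\ell$.

If $a$ and $a-1$ are independent, apply Proposition 5(b) to $(\ell,a)$ and to $(\ell(t),t)$. It gives $|G_{n,a}|=|G_n^\ell|$ for all $n$, so $G_a=G^\ell$.

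Otherwise $d(a)$ is a square in $\ell$ for some $d\in\{t,\,t-1,\,t(t-1)\}$. By (3), $G_a$ fixes $\sqrt d$, whereas $G^\ell$ does not. ∎

**Remark.** Applied to $(\bar k(t),t)$, Proposition 5(b) is the order formula of [EKO, Conjecture 7.15]. It gives the same degrees over $\ell(t)$ as over $\bar k(t)$, so with Lemma 2 it also recovers Ejder's theorem [E] that the constant field is $k(\mu_{2^\infty})$. The induction is a field-theoretic counterpart of the recursive group computations of Pink [P].
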